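\documentclass{article}

\usepackage[letterpaper, hmarginratio=1:1]{geometry}
\usepackage{amsmath, amsthm, amssymb, stmaryrd, hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathbf{M}}
\renewcommand{\L}{\mathbf{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ve}{v^{\mathsf{eff}}}
\newcommand{\llb}{\llbracket}
\newcommand{\rrb}{\rrbracket}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\sd}{\mathrm{sd}}
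\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}

\title{Hydrodynamic limit of the Toda lattice via occupation numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we study the Toda lattice at small positive density, started from independent momenta and spacings whose laws change slowly along the lattice. Aggarwal--Nicoletti recently showed that its local charges follow generalized hydrodynamics, by propagating the localization of Lax eigenvectors through a bootstrap in time. We give a short, self-contained proof of their theorem that needs no localization estimate as input, even at time zero. It rests on a deterministic inequality for the mass that an eigenvector of a tridiagonal matrix places to the left of a site. By this inequality, these masses solve a discrete form of the fixed point equation for the hydrodynamic solution, separately at each point of space and time. On the time scale $T$ we obtain the error $T^{-1/3}$, up to logarithms, both for the local charges and for the quasiparticle trajectories.
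\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Generalized hydrodynamics and the main result}

An integrable many-body system conserves infinitely many local quantities, so its large scale state is expected to be an entire spectral density at each point of space. Equations for this density were proposed by Bertini--Collura--De Nardis--Fagotti \cite{BCDF} and Castro-Alvaredo--Doyon--Yoshimura \cite{CDY}, under the name generalized hydrodynamics (GHD). Limits of this type were proved for hard rods by Boldrighini--Dobrushin--Sukhov \cite{BDS}, for the box-ball system by Croydon--Sasada \cite{CS}, and recently for the Toda lattice by Aggarwal--Nicoletti \cite{AN}. Our purpose is to give a simpler proof of the last result.

The Toda lattice consists of positions $q_i$ and momenta $p_i$, indexed by $i\in\Z$, that satisfy
\begin{equation}\label{toda}
\partial_t q_i=p_i,\qquad \partial_t p_i=e^{q_{i-1}-q_i}-e^{q_i-q_{i+1}}.
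\end{equation}
Its \emph{Lax matrix} $\L(t)$ is symmetric and tridiagonal, with entries
\[
L_{ii}=b_i:=p_i,\qquad L_{i,i+1}=a_i:=e^{(q_i-q_{i+1})/2},
\]
and its \emph{local charges} are $\mathfrak k_i^{[\nu]}(t)=[\L(t)^\nu]_{ii}$, for integers $\nu\ge0$.

Let $T$ be large. We sample the entries of $\L(0)$ independently, from laws that depend on $i/T$ in a piecewise Lipschitz way, and whose mean spacing $\E[q_{i+1}-q_i]$ is comparable to a large constant $\A$. Let $m_0(\lambda,x)$ be the limiting density of eigenvalues of $\L(0)$ per unit length near the position $Tx$. The GHD equation, predicted for this model by Doyon \cite{Doy19} and Spohn \cite{Spo}, evolves it by
\begin{equation}\label{ghd}
\begin{gathered}
\partial_\tau m_\tau+\partial_x(\ve_\tau m_\tau)=0,\\
\ve_\tau(\lambda;x)=\lambda+2\int_\R\log|\lambda-\mu|\,m_\tau(\mu,x)\bigl(\ve_\tau(\mu;x)-\ve_\tau(\lambda;x)\bigr)\,d\mu.
\end{gathered}
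\end{equation}
The following is the main theorem of \cite{AN}. Its precise form below also gives a rate of convergence.

\begin{theorema}[Theorem \ref{thm:charges}]
For any $\tau\ge0$, integer $\nu\ge0$, and smooth $g:\R\to\R$ of compact support, we have in probability, as $T\to\infty$,
\[
\frac1T\sum_{i\in\Z}g\bigl(T^{-1}q_i(T\tau)\bigr)\,\mathfrak k_i^{[\nu]}(T\tau)\longrightarrow\iint_{\R^2}g(x)\lambda^\nu m_\tau(\lambda,x)\,d\lambda\,dx.
\]
\end{theorema}

\subsection{Quasiparticles}

Consider a long finite lattice. The eigenvalues $\lambda_k$ of $\L(t)$ are conserved; let $u_k(\cdot\,;t)$ be the unit eigenvectors. Bulchandani--Cao--Moore \cite{BCM} proposed to view $u_k(i;t)^2$ as the distribution over sites $i$ of a quasiparticle with spectral parameter $\lambda_k$. Aggarwal \cite{Agg1} defined its position to be $Q_k(t)=q_\varphi(t)$, for a site $\varphi$ at which $|u_k(\varphi;t)|$ is not too small. At thermal equilibrium, he proved a scattering relation for these positions \cite{Agg1} and found their velocities \cite{Agg2}. Those arguments use exponential localization of the eigenvectors, which at equilibrium holds at every time by stationarity.

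Away from equilibrium, \cite{AN} proves localization at positive times together with a law of large numbers for the $Q_k(t)$, and deduces Theorem A from them. Our proof of Theorem A does not involve the $Q_k(t)$. It nevertheless gives their trajectories as well, and improves the error $T^{-1/4}\log T$ of \cite[Theorem B]{AN}. Let $x_\tau(\lambda;q)$ be the integral curve of $\ve_\tau(\lambda;\cdot)$ started at $q$.

\begin{theorema}[Theorem \ref{thm:quasi}]
With high probability, whenever $|Q_k(0)|\le T\log T$ and $0\le\tau\le\log T$,
\[
\bigl|T^{-1}Q_k(T\tau)-x_\tau\bigl(\lambda_k;T^{-1}Q_k(0)\bigr)\bigr|\le T^{-1/3}(\log T)^C.
\]
\end{theorema}

\subsection{Proof strategy}

We work with the \emph{occupation numbers} $\theta_k=\sum_{i\le n}u_k(i;t)^2$. They determine the total charge to the left of the site $n$ exactly, since
\begin{equation}\label{charge}
\sum_{i\le n}\mathfrak k_i^{[\nu]}(t)=\sum_k\lambda_k^\nu\,\theta_k.
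\end{equation}
The argument has three steps.

\begin{enumerate}
\item There are numbers $\mathcal X_k$, independent of $n$ and $t$, such that
\begin{equation}\label{heur}
\theta_k\approx\1\Bigl\{\mathcal X_k\le q_n(t)-\lambda_kt+2\sum_{j\ne k}\theta_j\log|\lambda_k-\lambda_j|\Bigr\};
\end{equation}
see Proposition \ref{prop:key}. This is deterministic. The $\theta_k$ are the one point marginals of a determinantal measure on subsets of the spectrum. Adding or removing one eigenvalue changes the weight of a subset by an explicit factor, and we apply Jensen's inequality to this factor.

\item At $t=0$ the entries of $\L$ are independent, so sums of the $\theta_k$ obey a law of large numbers. Then \eqref{heur} reveals the empirical distribution of the pairs $(\lambda_k,\mathcal X_k)$; see Lemma \ref{lem:count}.

\item At $t=T\tau$ we read \eqref{heur} in the opposite direction, as an equation for the $\theta_k$. It discretizes a fixed point equation that solves \eqref{ghd}. At low density the latter is a contraction, so the two solutions are close; see Proposition \ref{prop:main}. No intermediate times enter this comparison.
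\end{enumerate}

Let us indicate what is taken from earlier work. The $\mathcal X_k$ are the angle variables of Moser \cite{Mos}, in the normalization of \cite{AN}. Relation \eqref{heur} is a version of the Thouless formula \cite{Tho}; the versions in \cite{Agg1,AN} have indicators in place of the $\theta_j$ and are derived from localization. Sums over subsets of the spectrum are the basis of the method of Lax--Levermore \cite{LL}, which Deift--McLaughlin \cite{DM} applied to the Toda lattice with smooth data. Doyon \cite{Doy26} used such sums to locate Korteweg--de Vries solitons without any randomness. The fixed point equation is due to H\"ubner--Doyon \cite{HD} and was adapted to the Toda kernel in \cite{AN}. Section \ref{sec:ghd} is a condensed form of those arguments, and the appendices use standard tools, credited there. What we believe to be new is Proposition \ref{prop:key} and its use in the last two steps. No result of \cite{AN,Agg1,Agg2} is assumed.

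\section{Results}

\subsection{Model definition}

Write $\llb a,b\rrb=[a,b]\cap\Z$. The Toda lattice on $\llb N_1,N_2\rrb$ is the system \eqref{toda} with $q_{N_1-1}=-\infty$ and $q_{N_2+1}=+\infty$. As in \cite{Agg1,AN}, the lattice on $\Z$ is the limit of finite lattices with the same initial data; we take these on $\llb -R,R\rrb$ with $R\to\infty$ (see Appendix \ref{app:finite}).

\begin{assumption}[Entry law profiles]\label{ass:profile}
Fix $\K,\A>1$, $\epsilon>0$, and a finite set $\mathcal P\subset\R$. For $y\in\R$, let $\mu_\dg(\cdot,y)$ be a law on $\R$ with density $p_\dg(\cdot,y)$, and let $\mu_\sd(\cdot,y)$ be a law on $\R_{>0}$. We require the following.
\begin{enumerate}
\item The mean spacing $\widetilde\alpha(y)=-2\int\log a\,\mu_\sd(da,y)$ exists and lies in $[\K^{-1}\A,\K\A]$.
\item We have $p_\dg(b,y)\le\K e^{-b^2/\K}$ and $\int_0^1a^{-\epsilon/\widetilde\alpha(y)}\mu_\sd(da,y)+\int_0^\infty e^{\epsilon a^2}\mu_\sd(da,y)\le\K$.
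\item On each interval disjoint from $\mathcal P$, the function $\widetilde\alpha$ is $\K\A$-Lipschitz, and both laws are $\K$-Lipschitz in $y$ for the Wasserstein distance $W_2$.
\end{enumerate}
All the $b_i(0)\sim\mu_\dg(\cdot,i/T)$ and $a_i(0)\sim\mu_\sd(\cdot,i/T)$ are independent, and $q_0(0)=0$.
\end{assumption}

These are the hypotheses of \cite[Section 2.1]{AN}, except that we do not need the lower bound on $p_\dg$ imposed there.

\subsection{Hydrodynamic limit}

We begin with the initial density. Set $c_0=\frac13\min(\epsilon,\K^{-1})$. The next lemma is proved in Appendix \ref{app:dos}.

\begin{lem}\label{lem:dos}
Let $\mathbf S_y^{(n)}$ be the $n\times n$ symmetric tridiagonal matrix with independent diagonal entries of law $\mu_\dg(\cdot,y)$ and superdiagonal entries of law $\mu_\sd(\cdot,y)$. As $n\to\infty$, its empirical spectral measure converges weakly, in probability, to a probability measure with a density $\widetilde\varrho_0(\lambda,y)\le\K^3e^{-c_0\lambda^2}$.
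\end{lem}

Define $F$ and $m_0$ by
\begin{equation}\label{m0}
F(y)=\int_0^y\widetilde\alpha(y')\,dy',\qquad m_0(\lambda,F(y))=\frac{\widetilde\varrho_0(\lambda,y)}{\widetilde\alpha(y)}\le\sigma(\lambda):=\K^4\A^{-1}e^{-c_0\lambda^2}.
\end{equation}
Let $\T$ and $|\T|$ be the integral operators on $\R$ with kernels $2\log|\lambda-\mu|$ and $2\bigl|\log|\lambda-\mu|\bigr|$; they always act in the spectral variable. Set
\[
w(\lambda)=1+|\lambda|,\qquad\kappa(\lambda)=C_1\A^{-1}e^{-c_1\lambda^2},
\]
where $C_1,c_1>0$ are any constants, depending only on $(\K,\epsilon)$, for which $4w\sigma\le\kappa$. There is then $\A_0=\A_0(\K,\epsilon)$ such that $\A\ge\A_0$ implies
\begin{equation}\label{small}
\widetilde\alpha\ge1,\qquad 4w\sigma\le\kappa\le\tfrac18,\qquad|\T|(w\kappa)\le\tfrac14w.
\end{equation}
We assume $\A\ge\A_0$ from now on. Low density is used only through \eqref{small}.

Following \cite{HD,AN}, we interpret \eqref{ghd} through a height function $H_\tau$, with $m_\tau=\partial_xH_\tau$. Call a Borel function $H_\tau(\lambda,x)$, defined for $\tau\ge0$, \emph{admissible} if it is nondecreasing in $x$, if $H_0(\lambda,0)=0$, and if
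\[
|H_\tau(\lambda,x)-H_{\tau'}(\lambda,x')|\le\kappa(\lambda)\bigl(|\tau-\tau'|+|x-x'|\bigr).
\]
The following proposition is proved in Section \ref{sec:ghd}.

\begin{prop}[Well posedness]\label{prop:ghd}
Let $m_0$ be any Borel function with $0\le m_0(\lambda,x)\le\sigma(\lambda)$. There is exactly one admissible $H$ with $H_0(\lambda,x)=\int_0^xm_0(\lambda,x')\,dx'$ for which some function $\ve$ satisfies
\begin{equation}\label{ghd2}
\partial_\tau H=-\ve m,\qquad\ve\cdot(1+\T m)=\lambda+\T(\ve m),\qquad\text{where }m=\partial_xH,
\end{equation}
for every $\lambda$ and almost every $(\tau,x)$. Moreover, for each $\lambda$ there is exactly one flow $x_\tau(\lambda;q)$, absolutely continuous in $\tau$ and locally bi-Lipschitz in $q$, with $x_0=q$ and $\partial_\tau x_\tau=\ve_\tau(\lambda;x_\tau)$ for almost every $(\tau,q)$.
\end{prop}

The height function denoted $N_t$ in \cite[Section 2.2]{AN} satisfies \eqref{ghd2} by definition, and is admissible once $C_1$ is large and $c_1$ is small. So our $m_\tau$ is the one appearing there.

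Throughout, we set
\[
\ell=\log T,\qquad\delta=T^{-1/3}.
\]
We write $\Ot(X)$ for a quantity of absolute value at most $C\ell^CX$. An event holds \emph{with overwhelming probability} if it fails with probability at most $Ce^{-c\ell^2}$.

\begin{thm}[Hydrodynamic limit for local charges]\label{thm:charges}
Consider the Toda lattice on $\Z$ under Assumption \ref{ass:profile}, with $\A\ge\A_0(\K,\epsilon)$. Fix $\tau\ge0$, an integer $\nu\ge0$, and a compactly supported $C^1$ function $g$. With overwhelming probability,
\[
\frac1T\sum_{i\in\Z}g\bigl(T^{-1}q_i(T\tau)\bigr)\,\mathfrak k_i^{[\nu]}(T\tau)=\iint_{\R^2}g(x)\lambda^\nu m_\tau(\lambda,x)\,d\lambda\,dx+\Ot(T^{-1/3}).
\]
\end{thm}

\subsection{Quasiparticles}

Quasiparticles are defined on a finite lattice, which we allow to be modified far from the origin.

\begin{assumption}[Finite lattice]\label{ass:finite}
Fix a profile as in Assumption \ref{ass:profile}. Consider the Toda lattice on $\llb N_1,N_2\rrb$, where $-N_1$ and $N_2$ lie in $[T\ell^5,T^2]$, and set $N=N_2-N_1+1$. Its initial data is sampled from a second profile, possibly depending on $T$, that agrees with the first for $|y|\le\ell^5$. This profile also satisfies Assumption \ref{ass:profile}, with the same $(\K,\epsilon,\A)$ and with $|\mathcal P|$ bounded in $T$.
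\end{assumption}

Let $\lambda_1,\ldots,\lambda_N$ be the eigenvalues of $\L(t)$, with unit eigenvectors $u_k(\cdot\,;t)$. A site $\varphi$ is a \emph{center} of $\lambda_k$ at time $t$ if $|u_k(\varphi;t)|\ge e^{-\ell^2}$.

\begin{thm}\label{thm:quasi}
Adopt Assumption \ref{ass:finite} with $\A\ge\A_0(\K,\epsilon)$, and fix $A\ge1$. With overwhelming probability, the following holds for all $k$ and all $\tau\in[0,A\ell]$. If $\varphi_0$ and $\varphi$ are centers of $\lambda_k$ at times $0$ and $T\tau$, and $|\varphi_0|\le AT\ell^4$, then
\[
T^{-1}q_\varphi(T\tau)=x_\tau\bigl(\lambda_k;T^{-1}q_{\varphi_0}(0)\bigr)+\Ot(T^{-1/3}).
\]
\end{thm}

This includes the setting of \cite[Section 2.3]{AN}. There $N=\lfloor2T^2\rfloor$, and centers are defined by the larger threshold $e^{-100(\log N)^{3/2}}$. The profile there is thermal for $|y|>\ell^5$, which fits Assumption \ref{ass:finite} after increasing $\K$ and decreasing $\epsilon$.

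\subsection{Notation}

The constants $c,C>0$, including those in $O$ and $\Ot$, may depend on $\K,\epsilon,\A,|\mathcal P|$, on $\nu$, and on any parameter declared fixed. They are uniform in all other quantities, and $T$ is large in terms of them. We use $i,n$ for sites and $j,k$ for eigenvalue indices.

\section{Proofs of the main theorems}\label{sec:outline}

In this section we state the intermediate results, and deduce Theorems \ref{thm:charges} and \ref{thm:quasi} from them. We adopt Assumption \ref{ass:finite}.

\subsection{Solutions to the generalized hydrodynamic equation}

To an admissible $H$ we associate the coordinate
\begin{equation}\label{K}
K_\tau(\lambda,x)=x-\lambda\tau+\bigl(\T H_\tau(\cdot,x)\bigr)(\lambda).
\end{equation}
The next two lemmas are proved in Section \ref{sec:ghd}. The first gives the fixed point equation for $H$, and the second says that distant initial data has little effect.

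\begin{lem}\label{lem:fixed}
The solution in Proposition \ref{prop:ghd} has the following properties.
\begin{enumerate}
\item The function $K$ is Lipschitz in $(\tau,x)$, with $K_0(\lambda,0)=0$, $\frac12\le\partial_xK\le2w$, and $|\partial_\tau K|\le2w$.
\item There is a function $\mathcal H(\lambda,X)$, nondecreasing and $2\sigma(\lambda)$-Lipschitz in $X$, with $\mathcal H(\lambda,0)=0$, such that
\begin{equation}\label{fp}
H_\tau(\lambda,x)=\mathcal H\bigl(\lambda,K_\tau(\lambda,x)\bigr).
\end{equation}
\item We have $K_\tau(\lambda,x_\tau(\lambda;q))=K_0(\lambda,q)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:local}
Let $(H,K)$ and $(\widehat H,\widehat K)$ arise from two initial densities as in Proposition \ref{prop:ghd} that agree for $|x|\le R$. Setting $s=1+\tau+|x|$, we have
\[
|K-\widehat K|\le Cse^{-cR^2/s^2}w(\lambda),\qquad|H-\widehat H|\le Cse^{-cR^2/s^2}e^{-c\lambda^2}.
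\]
\end{lem}

We put hats on the objects built from the second profile in Assumption \ref{ass:finite}. In doing so, we set $\widehat m_0(\lambda,x)=0$ unless $\widehat F^{-1}(x)\in[(N_1-1)/T,N_2/T]$. Since $F'\ge1$, we have $\widehat m_0=m_0$ for $|x|\le\ell^5$. So Lemma \ref{lem:local} gives
\begin{equation}\label{unhat}
|K-\widehat K|\le T^{-1}w(\lambda),\qquad|H-\widehat H|\le T^{-1}e^{-c\lambda^2},\qquad\text{if }\tau+|x|=O(\ell^4).
\end{equation}

\subsection{Occupation numbers}

For $n\in\llb N_1-1,N_2\rrb$, define
\[
\theta_k(n;t)=\sum_{i=N_1}^nu_k(i;t)^2,\qquad\mathcal X_k(t)=q_{N_1}(t)-2\log|u_k(N_1;t)|.
\]
The next two statements hold for every finite Toda lattice, and are proved in Section \ref{sec:key}.

\begin{lem}[\cite{Fla,Mos}]\label{lem:moser}
The $\lambda_k$ are distinct and independent of $t$, and $\mathcal X_k(t)=\mathcal X_k(0)+\lambda_kt$.
\end{lem}

\begin{prop}\label{prop:key}
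Suppose that $2\bigl|\log|\lambda_j-\lambda_k|\bigr|\le B$ whenever $j\ne k$. For any $n$ and $t$, write $\theta_k=\theta_k(n;t)$ and $\Phi_k=2\sum_{j\ne k}\theta_j\log|\lambda_k-\lambda_j|$. Then, for each $k$,
\[
\theta_k\le\exp\bigl(B+q_n(t)+\Phi_k-\mathcal X_k(t)\bigr),\qquad1-\theta_k\le\exp\bigl(B-q_{n+1}(t)-\Phi_k+\mathcal X_k(t)\bigr).
\]
\end{prop}

\subsection{Estimates at time zero}

Set $\theta_k^\circ=\theta_k(0;0)$, and define the discrepancy
\[
D(E,n)=\frac1T\sum_{k:\lambda_k\le E}\bigl(\theta_k(n;0)-\theta_k^\circ\bigr)-\int_0^{n/T}\int_{-\infty}^E\widehat\varrho_0(\lambda,y)\,d\lambda\,dy,
\]
where $\widehat\varrho_0$ is the density in Lemma \ref{lem:dos} for the second profile. Note that $D(E,0)=0$. All the probability that we need is in the next lemma, proved in Appendix \ref{app:zero}. In its first part, the initial data is sampled for all $i\in\Z$.

\begin{lem}\label{lem:zero}
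The following hold with overwhelming probability.
\begin{enumerate}
\item For all $i\in\Z$,
\begin{equation}\label{init}
\max\bigl(a_i(0),|b_i(0)|\bigr)\le\tfrac1{10}\log(T+|i|),\qquad\bigl|q_i(0)-T\widehat F(i/T)\bigr|\le\delta(T+|i|).
\end{equation}
\item We have $|\lambda_k|<\ell$ and $|\lambda_j-\lambda_k|\ge e^{-\ell^2}$ for all $j\ne k$.
\item For all $|E|\le\ell$ and $n,n'\in\llb N_1-1,N_2\rrb$,
\begin{equation}\label{disc}
D(E,n)-D(E,n')=\Ot\bigl(\delta^2+\delta|n-n'|/T\bigr).
\end{equation}
\end{enumerate}
\end{lem}

We restrict to this event in the rest of this section and in Section \ref{sec:stab}. The passage to the lattice on $\Z$ uses the following lemma, proved in Appendix \ref{app:finite}.

\begin{lem}\label{lem:finite}
Fix $\tau\ge0$, and assume the first bound in \eqref{init}. For any integer $R\ge\lfloor T^2\rfloor$, any $|i|\le R/3$, and any $t\in[0,T\tau]$, the values of $q_i(t),a_i(t),b_i(t)$ in the lattices on $\Z$ and on $\llb-R,R\rrb$ differ by at most $3e^{-R/2}$.
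\end{lem}

\subsection{Limits of occupation numbers}

The particles need not be ordered, so we pass from positions to sites as follows.

\begin{definition}
A site $n\in\llb N_1-1,N_2\rrb$ is a \emph{cut} at $(\tau,x)$ if $q_n(T\tau)\le Tx\le q_{n+1}(T\tau)$.
\end{definition}

Since $q_{N_1-1}=-\infty$ and $q_{N_2+1}=+\infty$, two cuts at $(\tau,x)$ are always given by
\begin{equation}\label{cuts}
n^-=\min\{i:q_i(T\tau)\ge Tx\}-1,\qquad n^+=\max\{i:q_i(T\tau)\le Tx\}.
\end{equation}
Let $\G$ and $|\G|$ be the discrete analogs of $\T$ and $|\T|$. They are the $N\times N$ matrices with zero diagonal, whose other entries are $\frac2T\log|\lambda_k-\lambda_j|$ and its absolute value. Given a cut $n$ at $(\tau,x)$, write $\theta_k=\theta_k(n;T\tau)$ and
\[
Y_k=T^{-1}\mathcal X_k(0)-(\G\theta^\circ)_k,\qquad Z_k=x-\lambda_k\tau+\bigl(\G(\theta-\theta^\circ)\bigr)_k.
\]
Here $Z_k$ is a discrete form of \eqref{K}, while $Y_k$ does not depend on $(\tau,x,n)$. Lemma \ref{lem:moser} and Proposition \ref{prop:key}, with $B=2\ell^2$, give
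\begin{equation}\label{fermi}
\theta_k\le e^{2\ell^2+T(Z_k-Y_k)},\qquad1-\theta_k\le e^{2\ell^2+T(Y_k-Z_k)}.
\end{equation}
From this we will deduce the following proposition in Section \ref{sec:stab}.

\begin{prop}\label{prop:main}
For every $\tau\ge0$ and $x\in\R$, every cut at $(\tau,x)$, and every $k$, we have with $s=1+\tau+|x|$ that
\begin{align}
Z_k&=\widehat K_\tau(\lambda_k,x)+\Ot(s\delta),\label{mainZ}\\
\frac1T\sum_j\lambda_j^\nu(\theta_j-\theta_j^\circ)&=\int_\R\lambda^\nu\widehat H_\tau(\lambda,x)\,d\lambda+\Ot(s\delta).\label{mainH}
\end{align}
\end{prop}

\subsection{Proofs of Theorems \ref{thm:charges} and \ref{thm:quasi}}

\begin{proof}[Proof of Theorem \ref{thm:charges}]
Set $t=T\tau$ and $R=\lfloor T^2\rfloor$. The lattice on $\llb-R,R\rrb$ satisfies Assumption \ref{ass:finite}, with the two profiles equal. We first reduce to this lattice. If $|i|>R/4$, then $|q_i(0)|\ge|i|/2$ by \eqref{init}. In a finite lattice the speeds are bounded by the conserved norm of $\L$. So \eqref{init}, and Lemma \ref{lem:finite} with $4|i|$ in place of $R$, give $|q_i(t)-q_i(0)|=O(T\log|i|)=o(|i|)$ in both lattices. These sites therefore contribute to neither sum. The charge $\mathfrak k_i^{[\nu]}$ is a polynomial in the entries within distance $\nu$ of $i$. So, by Lemma \ref{lem:finite}, the contributions of the sites $|i|\le R/4$ to the two sums differ by $O(e^{-T})$.

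Now consider the finite lattice, and let $x\in\operatorname{supp}g$. Set $M=T^{-1}\sum_k\lambda_k^\nu\theta_k^\circ$, which does not depend on $x$. By \eqref{charge}, \eqref{mainH}, and \eqref{unhat}, both cuts in \eqref{cuts} satisfy
\[
\frac1T\sum_{i\le n^\pm}\mathfrak k_i^{[\nu]}(t)=M+\int_\R\lambda^\nu H_\tau(\lambda,x)\,d\lambda+\Ot(\delta).
\]
The case $\nu=0$ shows that $n^+-n^-=\Ot(T\delta)$. The set $\{i:q_i(t)\le Tx\}$ lies between $\{i\le n^-\}$ and $\{i\le n^+\}$, and $|\mathfrak k_i^{[\nu]}(t)|\le\ell^\nu$. Hence
\[
\frac1T\sum_i\1\{q_i(t)\le Tx\}\,\mathfrak k_i^{[\nu]}(t)=M+\int_\R\lambda^\nu H_\tau(\lambda,x)\,d\lambda+\Ot(\delta).
\]
Multiply by $-g'(x)$ and integrate in $x$. The term $M$ disappears, and integrating by parts on the right side gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Set $x=q_\varphi(T\tau)/T$ and $q=q_{\varphi_0}(0)/T$. The cuts \eqref{cuts} at $(\tau,x)$ satisfy $n^-<\varphi\le n^+$, so $\theta_k(n^+;T\tau)$ and $1-\theta_k(n^-;T\tau)$ are both at least $e^{-2\ell^2}$. Apply the first bound in \eqref{fermi} at $n^+$ and the second at $n^-$. With \eqref{mainZ}, these give the first of the estimates
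\[
Y_k=\widehat K_\tau(\lambda_k,x)+\Ot\bigl((1+|x|)\delta\bigr),\qquad Y_k=\widehat K_0(\lambda_k,q)+\Ot(\delta).
\]
The second is the same estimate at time $0$, as $|q|=O(\ell^4)$ by \eqref{init}.

Let $x_*=x_\tau(\lambda_k;q)$. By Lemma \ref{lem:fixed}, $K_\tau(\lambda_k,x_*)=K_0(\lambda_k,q)$, and so $|x_*-q|\le4w(\lambda_k)\tau=O(\ell^2)$. Thus \eqref{unhat} applies at $(0,q)$ and $(\tau,x_*)$, and yields $Y_k=\widehat K_\tau(\lambda_k,x_*)+\Ot(\delta)$. Since $\partial_x\widehat K\ge\frac12$, it follows that $|x-x_*|=\Ot((1+|x-x_*|)\delta)$. Therefore $|x-x_*|=\Ot(\delta)$.
\end{proof}

\section{Proofs of Lemma \ref{lem:moser} and Proposition \ref{prop:key}}\label{sec:key}

In this section we relabel the sites as $1,\ldots,N$ and omit $t$. The eigenvalue equation is a three term recurrence, which gives
\[
u_k(i)=\frac{u_k(1)\,\pi_{i-1}(\lambda_k)}{a_1\cdots a_{i-1}},
\]
for a monic polynomial $\pi_{i-1}$ of degree $i-1$ that does not depend on $k$. In particular, $u_k(1)\ne0$ and the eigenvalues are simple. Take $u_k(1)>0$. As $a_1\cdots a_{i-1}=e^{(q_1-q_i)/2}$, we obtain
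\begin{equation}\label{poly}
u_k(i)=e^{(q_i-\mathcal X_k)/2}\,\pi_{i-1}(\lambda_k).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:moser}]
Let $\mathbf P$ be skew-symmetric and tridiagonal, with $P_{i,i+1}=a_i/2$. Then \eqref{toda} gives $\partial_t\L=\L\mathbf P-\mathbf P\L$. So the eigenvalues are constant and $\partial_tu_k=-\mathbf Pu_k$. The first coordinate of this equation is $2\partial_tu_k(1)=-a_1u_k(2)=(b_1-\lambda_k)u_k(1)$. Since $\partial_tq_1=b_1$, we get $\partial_t\mathcal X_k=\lambda_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For any $S\subseteq\llb1,N\rrb$, let $P(S)$ be the square of $\det[u_j(i)]_{i\le|S|,\,j\in S}$, with $P(\varnothing)=1$. By \eqref{poly} and the Vandermonde formula,
\begin{equation}\label{PS}
P(S)=\exp\Bigl(\sum_{i\le|S|}q_i-\sum_{j\in S}\mathcal X_j\Bigr)\prod_{j,j'\in S:\,j<j'}(\lambda_j-\lambda_{j'})^2.
\end{equation}

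\emph{Step 1: Correlations.} We recall the standard computation for determinantal measures (see \cite{Lyo}). The $n\times N$ matrix $\mathbf U=[u_j(i)]_{i\le n,\,j\le N}$ has orthonormal rows. So $\Pi=\mathbf U^{\mathsf T}\mathbf U$ is an orthogonal projection, with $\Pi_{jj}=\theta_j$. For $\mathbf z=\operatorname{diag}(z_1,\ldots,z_N)$, the Cauchy--Binet formula gives
\[
\sum_{|S|=n}P(S)\prod_{j\in S}(1+z_j)=\det(\mathbf I+\mathbf U\mathbf z\mathbf U^{\mathsf T})=\det(\mathbf I+\mathbf z\Pi).
\]
Taking $\mathbf z=0$ shows that $P$ is a probability measure on the subsets of any given size. Let $S$ be a random subset of size $n$ with this law; expectations in this proof refer to $S$. Comparing the coefficients of $z_j$ and of $z_jz_k$, we find
\[
\E[\1_{j\in S}]=\theta_j,\qquad\Cov(\1_{j\in S},\1_{k\in S})=-\Pi_{jk}^2\quad\text{for }j\ne k.
\]
Fix $k$, and set $\Phi(S)=2\sum_{j\in S\setminus\{k\}}\log|\lambda_k-\lambda_j|$, so that $\E[\Phi(S)]=\Phi_k$. As $\Pi^2=\Pi$,
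\[
\bigl|\Cov(\Phi(S),\1_{k\in S})\bigr|\le B\sum_{j\ne k}\Pi_{jk}^2=B\theta_k(1-\theta_k).
\]
Dividing by $\theta_k$ or by $1-\theta_k$, when these are nonzero, gives
\begin{equation}\label{cond}
\bigl|\E[\Phi(S)\mid k\in S]-\Phi_k\bigr|\le B,\qquad\bigl|\E[\Phi(S)\mid k\notin S]-\Phi_k\bigr|\le B.
\end{equation}

\emph{Step 2: Removing or adding an eigenvalue.} For the first bound we may assume $\theta_k>0$. If $|S|=n$ and $k\in S$, then \eqref{PS} gives $P(S\setminus\{k\})=P(S)e^{\mathcal X_k-q_n-\Phi(S)}$. Sum over all such $S$. The sets $S\setminus\{k\}$ are distinct and have size $n-1$, so their total weight is at most $1$. By Jensen's inequality and \eqref{cond},
\[
1\ge\theta_k\,\E\bigl[e^{\mathcal X_k-q_n-\Phi(S)}\bigm|k\in S\bigr]\ge\theta_k\,e^{\mathcal X_k-q_n-\Phi_k-B}.
\]
For the second bound we may assume $\theta_k<1$. If $k\notin S$, then $P(S\cup\{k\})=P(S)e^{q_{n+1}+\Phi(S)-\mathcal X_k}$. In the same way,
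\[
1\ge(1-\theta_k)\,\E\bigl[e^{q_{n+1}+\Phi(S)-\mathcal X_k}\bigm|k\notin S\bigr]\ge(1-\theta_k)\,e^{q_{n+1}+\Phi_k-\mathcal X_k-B}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:stab}

This section is deterministic, on the event of Lemma \ref{lem:zero}. Only the limiting objects of the finite lattice occur, so we drop the hats and write $\varrho_0$ for $\widehat\varrho_0$. Since $e^{2\ell^2-T\delta}\le T^{-5}$, the bounds \eqref{fermi} imply for any cut that
\begin{equation}\label{step}
\1\{Y_k\le Z_k-\delta\}-T^{-5}\le\theta_k\le\1\{Y_k\le Z_k+\delta\}+T^{-5}.
\end{equation}
As $N\le3T^2$, the terms $T^{-5}$ are negligible in all the sums below.

\subsection{Sums and integrals}

Let $\rho\ge1$, $\xi\in[-1,1]^N$, and $|f|\le\rho\kappa$. We write $\xi\approx_\rho f$ if
\[
\frac1T\sum_{k:\lambda_k\le E}\xi_k=\int_{-\ell}^Ef(\lambda)\,d\lambda+\Ot(\rho\delta),\qquad\text{for all }|E|\le\ell.
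\]
We stress that implicit constants never depend on $\rho$.

\begin{lem}\label{lem:sums}
If $\xi\approx_\rho f$, then for each $k$ the following are all $\Ot(\rho\delta)$:
\[
\frac1T\sum_j\lambda_j^\nu\xi_j-\int_\R\lambda^\nu f(\lambda)\,d\lambda,\qquad(\G\xi)_k-(\T f)(\lambda_k),\qquad(|\G|\xi)_k-(|\T|f)(\lambda_k).
\]
\end{lem}

\begin{proof}
Let $h(\lambda)$ be $\lambda^\nu$, or $2\log\max(|\lambda-\lambda_k|,e^{-\ell^2})$, or the absolute value of the latter. On $[-\ell,\ell]$, which contains the spectrum, $h$ has supremum and total variation $\Ot(1)$. Integration by parts then gives $T^{-1}\sum_jh(\lambda_j)\xi_j=\int_{-\ell}^\ell hf+\Ot(\rho\delta)$. Extending the integral to $\R$ and removing the cutoff $e^{-\ell^2}$ changes it by $O(\rho e^{-c\ell^2})$. In the sum, the cutoff does not affect the terms $j\ne k$, by Lemma \ref{lem:zero}, and the term $j=k$ is at most $2\ell^2/T$.
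\end{proof}

Call $\psi:\R\to\R$ \emph{$\rho$-regular} if it is Borel, $|\psi|\le\rho w$, and $|\psi(\lambda)-\psi(\lambda')|\le\rho\ell\delta$ whenever $|\lambda-\lambda'|\le\delta$. We claim that
\begin{equation}\label{reg}
K_\tau(\cdot,x)\text{ is }C(1+\tau+|x|)\text{-regular}.
\end{equation}
The first condition follows from Lemma \ref{lem:fixed}. The second follows from \eqref{K}, the bound $|H_\tau(\cdot,x)|\le(\tau+|x|)\kappa$, and the estimate
\[
\int_\R\bigl|\log|\lambda-\mu|-\log|\lambda'-\mu|\bigr|\,\kappa(\mu)\,d\mu\le C\ell\delta,\qquad\text{if }|\lambda-\lambda'|\le\delta.
\]
Indeed, the region $|\lambda-\mu|\le2\delta$ contributes $O(\ell\delta)$, and elsewhere the two logarithms differ by at most $2\delta/|\lambda-\mu|$.

\subsection{Distribution of the angle variables}

Let $y(x)$ be the point of $[(N_1-1)/T,N_2/T]$ nearest to $F^{-1}(x)$. This function is $1$-Lipschitz with $y(0)=0$, and \eqref{m0} gives
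\begin{equation}\label{H0}
H_0(\lambda,x)=\int_0^{y(x)}\varrho_0(\lambda,y)\,dy.
\end{equation}
We first verify \eqref{mainZ} at time zero.

\begin{lem}\label{lem:cut0}
Let $n$ be a cut at $(0,x)$, and set $s=1+|x|$. Then $n/T=y(x)+O(s\delta)$, and $Z_k=K_0(\lambda_k,x)+\Ot(s\delta)$ for each $k$.
\end{lem}

\begin{proof}
By \eqref{init}, we have $TF(n/T)\le Tx+\delta(T+|n|)$ unless $n=N_1-1$, and $TF((n+1)/T)\ge Tx-\delta(T+|n|+1)$ unless $n=N_2$. Since $F'\ge1$, in all cases $|n/T-y(x)|\le2\delta(1+|n|/T)$. As $|y(x)|\le|x|$, the first claim follows. Now \eqref{disc} with $n'=0$, \eqref{H0}, and the Gaussian bound on $\varrho_0$ give $\theta-\theta^\circ\approx_sH_0(\cdot,x)$. Lemma \ref{lem:sums} yields the second claim.
\end{proof}

The next lemma counts the points $(\lambda_k,Y_k)$ below a curve. On a short spectral interval, these points are approximately the ones occupied at a suitable cut at time zero.

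\begin{lem}\label{lem:count}
Let $\psi$ be $\rho$-regular, and set $\vartheta_k=\1\{Y_k\le\psi(\lambda_k)\}$. Then $\vartheta-\theta^\circ\approx_\rho\mathcal H(\cdot,\psi(\cdot))$.
\end{lem}

\begin{proof}
First note that $|\mathcal H(\lambda,\psi(\lambda))|\le2\rho w\sigma\le\rho\kappa$. Given $E\in(-\ell,\ell]$, choose $-\ell=E_0<E_1<\cdots<E_J=E$ with gaps at most $\delta$ and $J=\Ot(1/\delta)$. Define $x_j$ by $K_0(E_j,x_j)=\psi(E_j)$. As $\partial_xK_0\ge\frac12$, we have $x_j=\Ot(\rho)$. By \eqref{reg} and the regularity of $\psi$,
\begin{equation}\label{flat}
K_0(\lambda,x_j)=\psi(\lambda)+\Ot(\rho\delta),\qquad\text{for }\lambda\in[E_{j-1},E_j].
\end{equation}
Taking $\lambda=E_{j-1}$ shows that $x_j-x_{j-1}=\Ot(\rho\delta)$.

For $h\in[0,\rho]$, let $n_j^\pm$ be any cuts at $(0,x_j\pm h)$, and let $Z_k^\pm$ be the corresponding values of $Z_k$. If $\lambda_k\in(E_{j-1},E_j]$, then Lemma \ref{lem:cut0} and \eqref{flat} give $\pm(Z_k^\pm-\psi(\lambda_k))\ge h/2-\Ot(\rho\delta)$. We may thus choose $h=\Ot(\rho\delta)$ so that $Z_k^-+\delta\le\psi(\lambda_k)\le Z_k^+-\delta$. By \eqref{step},
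\[
\theta_k(n_j^-;0)-T^{-5}\le\vartheta_k\le\theta_k(n_j^+;0)+T^{-5},\qquad\text{for }\lambda_k\in(E_{j-1},E_j].
\]
So it suffices to show, for either choice of sign $n_j=n_j^\pm$, that
\begin{equation}\label{stair}
\frac1T\sum_{j=1}^J\ \sum_{k:\lambda_k\in(E_{j-1},E_j]}\bigl(\theta_k(n_j;0)-\theta_k^\circ\bigr)=\int_{-\ell}^E\mathcal H(\lambda,\psi(\lambda))\,d\lambda+\Ot(\rho\delta).
\end{equation}
By the definition of $D$ and summation by parts, the left side equals
\begin{multline*}
\sum_{j=1}^J\int_{E_{j-1}}^{E_j}\int_0^{n_j/T}\varrho_0(\lambda,y)\,dy\,d\lambda\\
+D(E_J,n_J)-D(E_0,n_1)+\sum_{j=1}^{J-1}\bigl(D(E_j,n_j)-D(E_j,n_{j+1})\bigr).
\end{multline*}
Lemma \ref{lem:cut0} gives $n_j/T=y(x_j)+\Ot(\rho\delta)$. In particular, $n_j/T=\Ot(\rho)$ and $(n_{j+1}-n_j)/T=\Ot(\rho\delta)$. So, by \eqref{disc}, the second line is $\Ot(\rho\delta+J\rho\delta^2)=\Ot(\rho\delta)$. By \eqref{H0}, \eqref{fp}, and \eqref{flat}, the inner integral in the first line is
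\[
H_0(\lambda,x_j)+\Ot(\rho\delta)=\mathcal H\bigl(\lambda,K_0(\lambda,x_j)\bigr)+\Ot(\rho\delta)=\mathcal H(\lambda,\psi(\lambda))+\Ot(\rho\delta).
\]
This proves \eqref{stair}.
\end{proof}

\subsection{The contraction estimate}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Abbreviate $K=K_\tau(\cdot,x)$ and $H=H_\tau(\cdot,x)$. We must bound
\[
r=\delta+\max_k\frac{|Z_k-K(\lambda_k)|}{w(\lambda_k)}.
\]
By \eqref{reg}, the two curves $\psi^\pm=K\pm rw$ are $\rho$-regular, with $\rho=C(s+r)$. Set $\vartheta_k^\pm=\1\{Y_k\le\psi^\pm(\lambda_k)\}$ and $f^\pm=\mathcal H(\cdot,\psi^\pm(\cdot))$. Lemma \ref{lem:count} gives
\begin{equation}\label{approx}
\vartheta^\pm-\theta^\circ\approx_\rho f^\pm,\qquad\text{and so}\qquad\vartheta^+-\vartheta^-\approx_\rho f^+-f^-.
\end{equation}
Since $\psi^-(\lambda_k)\le Z_k-\delta$ and $Z_k+\delta\le\psi^+(\lambda_k)$, we have by \eqref{step}, \eqref{fp}, and \eqref{small} that
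\begin{equation}\label{sandwich}
\vartheta_k^--T^{-5}\le\theta_k\le\vartheta_k^++T^{-5},\qquad f^-\le H\le f^+,\qquad f^+-f^-\le4rw\sigma\le r\kappa.
\end{equation}
Now decompose
\[
Z_k-K(\lambda_k)=\bigl(\G(\theta-\vartheta^-)\bigr)_k+\Bigl[\bigl(\G(\vartheta^--\theta^\circ)\bigr)_k-(\T f^-)(\lambda_k)\Bigr]+\bigl(\T(f^--H)\bigr)(\lambda_k).
\]
By \eqref{sandwich}, the first term has absolute value at most $(|\G|(\vartheta^+-\vartheta^-))_k+\delta$. By \eqref{approx} and Lemma \ref{lem:sums}, this equals $(|\T|(f^+-f^-))(\lambda_k)+\Ot(\rho\delta)$, and the second term is $\Ot(\rho\delta)$. The third has absolute value at most $(|\T|(f^+-f^-))(\lambda_k)$. As $|\T|\kappa\le w/4$, we conclude that
\[
|Z_k-K(\lambda_k)|\le2r(|\T|\kappa)(\lambda_k)+\Ot(\rho\delta)\le\tfrac12rw(\lambda_k)+\Ot\bigl((s+r)\delta\bigr).
\]
Hence $r\le r/2+\Ot((s+r)\delta)$. For large $T$ this forces $r=\Ot(s\delta)$, which is \eqref{mainZ}.

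It follows that $\rho=O(s)$. So \eqref{approx} and \eqref{sandwich} give $\theta-\theta^\circ\approx_sH$, and Lemma \ref{lem:sums} yields \eqref{mainH}.
\end{proof}

\section{Height functions solving the GHD equation}\label{sec:ghd}

Here we follow the fixed point method of \cite{HD,AN}. Write $\|\psi\|_w=\sup_\lambda|\psi(\lambda)|/w(\lambda)$.

\begin{proof}[Proofs of Proposition \ref{prop:ghd} and Lemma \ref{lem:fixed}]
\emph{Step 1: Coordinates.} Let $H$ be admissible, and denote the function \eqref{K} by $K[H]$. If $0\le f\le\kappa$, then $\T f\ge-\frac14\int_{-1}^1\bigl|\log|u|\bigr|\,du=-\frac12$. Together with $|\T|\kappa\le w/4$, this shows that $K[H]$ satisfies the first part of Lemma \ref{lem:fixed}.

The same bounds apply to $K_0=x+\T H_0$, for the prescribed initial height $H_0$. So we may define $\mathcal H$ by $\mathcal H(\lambda,K_0(\lambda,x))=H_0(\lambda,x)$. It is nondecreasing and $2\sigma(\lambda)$-Lipschitz in its second argument, and vanishes at $0$.

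\emph{Step 2: The fixed point.} For given $(\tau,x)$, define
\[
(\Gamma\psi)(\lambda)=x-\lambda\tau+\bigl(\T\mathcal H(\cdot,\psi(\cdot))\bigr)(\lambda).
\]
By \eqref{small}, $\|\Gamma\psi-\Gamma\psi'\|_w\le\frac18\|\psi-\psi'\|_w$. So $\Gamma$ has a unique fixed point among Borel functions of finite norm; at $\tau=0$, it is $K_0(\cdot,x)$. If an admissible $H$ satisfies \eqref{fp}, then $K[H]$ is this fixed point, so there is at most one such $H$.

To construct it, observe that the map $H\mapsto\mathcal H(\lambda,K[H])$ preserves admissibility, by Step 1 and the bound $4w\sigma\le\kappa$. This map replaces $K[H]$ by $\Gamma K[H]$. Its iterates starting from $0$ therefore converge pointwise to an admissible solution of \eqref{fp}, which has the prescribed initial height.

\emph{Step 3: Equivalence of \eqref{fp} and \eqref{ghd2}.} Let $H$ be admissible, with the prescribed initial height. Put $K=K[H]$, $m=\partial_xH$, and
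\[
V=-\frac{\partial_\tau K}{\partial_xK}=\frac{\lambda-\T\partial_\tau H}{1+\T m}.
\]
For each $\lambda$, the map $(\tau,x)\mapsto(\tau,K)$ is a bi-Lipschitz bijection of the half plane. In the new coordinates $H$ is Lipschitz, and its time derivative is $\partial_\tau H+Vm$ almost everywhere. So \eqref{fp} holds if and only if $\partial_\tau H=-Vm$ almost everywhere, for each $\lambda$. In that case, inserting $\partial_\tau H=-Vm$ into the formula for $V$ shows that $\ve=V$ satisfies \eqref{ghd2}. Conversely, if some $\ve$ satisfies \eqref{ghd2}, then inserting the first equation there into the second gives $\ve=V$, so \eqref{fp} holds. (Both substitutions under $\T$ are justified by Fubini's theorem.)

\emph{Step 4: Characteristics.} Let $x_\tau(\lambda;q)$ be absolutely continuous in $\tau$ and locally bi-Lipschitz in $q$, with $x_0=q$. Preimages of null sets under $(\tau,q)\mapsto(\tau,x_\tau)$ are null, so almost everywhere
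\[
\frac{d}{d\tau}K_\tau(\lambda,x_\tau)=\partial_xK_\tau(\lambda,x_\tau)\cdot\bigl(\partial_\tau x_\tau-\ve_\tau(\lambda;x_\tau)\bigr).
\]
Thus the flow equation is equivalent to $K_\tau(\lambda,x_\tau)=K_0(\lambda,q)$. By Step 1, this relation defines a unique flow, which has the required regularity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
For $|x|\le R$ we have $(H_0,K_0)=(\widehat H_0,\widehat K_0)$. Since $\partial_xK_0\ge\frac12$, it follows that $\mathcal H(\lambda,X)=\widehat{\mathcal H}(\lambda,X)$ for $|X|\le R/2$. Given $(\tau,x)$, set $f=\mathcal H(\lambda,K)-\widehat{\mathcal H}(\lambda,K)$. As $|K|\le2sw$,
\[
|f|\le2s\kappa\,\1\{w>R/(4s)\}\le Cse^{-cR^2/s^2}e^{-c\lambda^2}.
\]
We have $K-\widehat K=\T f+\widehat\Gamma K-\widehat\Gamma\widehat K$. The contraction bound for $\widehat\Gamma$ then gives $\|K-\widehat K\|_w\le2\|\T f\|_w\le Cse^{-cR^2/s^2}$. Finally, $|H-\widehat H|\le|f|+2\sigma|K-\widehat K|$.
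\end{proof}

\appendix

\section{Time zero density of states}

Let $\mathsf n(E;\M)$ be the number of eigenvalues of a symmetric matrix $\M$ that are at most $E$. By interlacing, a perturbation of rank two changes it by at most $2$. We use three standard inequalities.
\begin{enumerate}
\item (McDiarmid \cite{McD}.) If a function of $n$ independent variables changes by at most $2$ when one variable is changed, then it deviates from its mean by more than $u$ with probability at most $2e^{-u^2/(2n)}$.
\item (Bernstein \cite[Theorem 2.8.1]{Ver}.) A sum of $n$ independent centered variables, with a uniformly bounded exponential moment, exceeds $u$ in absolute value with probability at most $2e^{-c\min(u^2/n,u)}$.
\item (Hoffman--Wielandt \cite[Lemma 2.1.19]{AGZ}.) The ordered eigenvalues of real symmetric matrices satisfy $\sum_k|\lambda_k(\M)-\lambda_k(\M')|^2\le\Tr(\M-\M')^2$.
\end{enumerate}
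The first applies to $\mathsf n(E;\M)$ for tridiagonal $\M$, since changing one pair $(a_i,b_i)$ is a perturbation of rank at most two.

\subsection{Proof of Lemma \ref{lem:dos}}\label{app:dos}

We start from the classical spectral averaging identity (see \cite{CGK}). If the $(i,i)$ entry $b$ of a real symmetric matrix $\M$ varies while its other entries are held fixed, then for Borel $f\ge0$,
\begin{equation}\label{avg}
\int_\R f(\M)_{ii}\,db=\int_\R f(\lambda)\,d\lambda.
\end{equation}
Indeed, for $\operatorname{Im}z>0$, the Schur complement formula gives $[(\M-z)^{-1}]_{ii}=(b-\zeta)^{-1}$, where $\operatorname{Im}\zeta>0$ and $\zeta$ does not depend on $b$. The imaginary part has integral $\pi$ in $b$. So the measures defined by the two sides of \eqref{avg} have the same Poisson integral.

Now let $\M$ be an $n\times n$ symmetric tridiagonal matrix with independent entries, having laws as in Assumption \ref{ass:profile}. As in \cite{AN}, we bound its eigenvalues through the row sums $r_i=|b_i|+a_{i-1}+a_i$. A unit eigenvector $u$ with eigenvalue $\lambda$ satisfies $|\lambda|=|\langle u,\M u\rangle|\le\sum_ir_iu(i)^2$. By convexity, $e^{c_0\lambda^2}\le\sum_ie^{c_0r_i^2}u(i)^2$. The choice of $c_0$ ensures that $e^{c_0r_i^2}p_\dg(b_i,y)\le\K e^{\epsilon(a_{i-1}^2+a_i^2)}$. Setting $\widetilde f(\lambda)=f(\lambda)e^{-c_0\lambda^2}$ and using \eqref{avg}, we obtain
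\begin{equation}\label{wegner}
\E\Tr f(\M)\le\sum_{i=1}^n\E\bigl[e^{c_0r_i^2}\widetilde f(\M)_{ii}\bigr]\le\K^3n\int_\R f(\lambda)e^{-c_0\lambda^2}\,d\lambda.
\end{equation}

Next let $e_n=\E\,\mathsf n(E;\mathbf S_y^{(n)})$. Setting one $a_i$ to zero shows that $|e_{n+n'}-e_n-e_{n'}|\le2$. By Fekete's lemma, applied to $e_n+2$ and to $2-e_n$, the limit $\mathcal F(E,y)=\lim e_n/n$ exists, and
\begin{equation}\label{fekete}
\bigl|\E\,\mathsf n(E;\mathbf S_y^{(n)})-n\mathcal F(E,y)\bigr|\le2.
\end{equation}
By \eqref{wegner}, $\mathcal F(\cdot,y)$ is the distribution function of a probability density bounded by $\K^3e^{-c_0\lambda^2}$. A jointly Borel version is $\widetilde\varrho_0(\lambda,y)=\limsup_{n}n(\mathcal F(\lambda+1/n,y)-\mathcal F(\lambda,y))$. McDiarmid's inequality gives the convergence in probability. \qed

\subsection{Proof of Lemma \ref{lem:zero}}\label{app:zero}

Here all variables are taken at time $0$, and $F$ and $\mathcal F$ refer to the second profile.

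\emph{Part 1.} The entries have Gaussian tails, so the first bound in \eqref{init} fails with probability at most $\sum_iCe^{-c\log^2(T+|i|)}\le Ce^{-c'\ell^2}$. The spacings $q_{i+1}-q_i=-2\log a_i$ are independent and have a uniformly bounded exponential moment. Their means are the values at $i/T$ of the piecewise Lipschitz function $F'$, so $\E q_i=TF(i/T)+O(1+|i|/T)$. By Bernstein's inequality, the second bound fails with probability at most $\sum_i2e^{-c\delta^2(T+|i|)}\le Ce^{-c'T^{1/3}}$.

\emph{Part 2.} By \eqref{init}, the entries of $\L$ are at most $\ell/4$ in absolute value, so $|\lambda_k|<\ell$. For the gaps we combine interlacing with \eqref{avg}, as in Combes--Germinet--Klein \cite{CGK}. Delete the $i$-th row and column of $\L$, and let $U_i$ be the $e^{-\ell^2}$-neighborhood of the spectrum of the resulting matrix. It does not depend on $b_i$. If $|\lambda_j-\lambda_k|<e^{-\ell^2}$ for some $j\ne k$, then interlacing gives $\lambda_k\in U_i$ for every $i$, and so $\sum_i\1_{U_i}(\L)_{ii}\ge\sum_iu_k(i)^2=1$. By \eqref{avg}, the left side has expectation at most $2\K N^2e^{-\ell^2}$.

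\emph{Part 3.} For $I=\llb n'+1,n\rrb$, set $\mathcal F_I(E)=T\int_{n'/T}^{n/T}\mathcal F(E,y)\,dy$. Then
\begin{equation}\label{DI}
T\bigl(D(E,n)-D(E,n')\bigr)=\sum_{i\in I}\1_{(-\infty,E]}(\L)_{ii}-\mathcal F_I(E).
\end{equation}
Any interval $I$ splits into $O(1+\delta^2|I|)$ intervals of size at most $\delta^{-2}$. Since $T=\delta^{-3}$, it suffices to show that \eqref{DI} is $\Ot(1/\delta)$ whenever $|I|\le\delta^{-2}$. For such $I$, shifting $E$ by $\delta$ changes $\mathcal F_I(E)$ by $O(1/\delta)$. Let $\L^I$ be the principal block of $\L$ on $I$.

We first compute $\E\,\mathsf n(E;\L^I)$, by a block coupling as in \cite{AN}. Split $I$ into $O(1/\delta)$ intervals $I'=\llb i'+1,i''\rrb$ of size at most $1/\delta$. Setting the $a_i$ between them to zero changes $\mathsf n$ by $O(1/\delta)$. Those $I'$ for which $[i'/T,i''/T]$ meets $\mathcal P$ contain $O(1/\delta)$ sites in total. For any other $I'$ and any $y\in[i'/T,i''/T]$, we have $|i/T-y|\le\delta^2$ on $I'$. So we may couple $\L^{I'}$ with $\mathbf S=\mathbf S_y^{(|I'|)}$, entry by entry, in such a way that
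\[
\E\Tr(\L^{I'}-\mathbf S)^2\le C|I'|\delta^4\le C\delta^3.
\]
By Hoffman--Wielandt, the expected number of ordered eigenvalues that move by more than $\delta$ is $O(1)$. Applying \eqref{fekete} at $E\pm\delta$, we get $\E\,\mathsf n(E;\L^{I'})=|I'|\mathcal F(E,y)+O(1)$. Averaging over $y$ and summing over $I'$ gives $\E\,\mathsf n(E;\L^I)=\mathcal F_I(E)+O(1/\delta)$.

Now apply McDiarmid's inequality with $u=\ell/\delta$, and take a union bound over $I$ and over $E\in\delta\Z\cap[-3\ell,3\ell]$. By monotonicity in $E$, with overwhelming probability,
\begin{equation}\label{block}
\mathsf n(E;\L^I)=\mathcal F_I(E)+O(\ell/\delta),\qquad\text{for all }|I|\le\delta^{-2}\text{ and }|E|\le2\ell.
\end{equation}

It remains to pass from $\L^I$ to $\L$. Let $\L'$ be obtained from $\L$ by setting to zero the entries that join $I$ to its complement. In trace norm, $\|\L-\L'\|_1\le\ell$, and Duhamel's formula gives $\|e^{\mathrm is\L}-e^{\mathrm is\L'}\|_1\le|s|\ell$. Fix a smooth nonincreasing $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and set $h(\lambda)=\chi((\lambda-E)/\delta)$. Write $h'(\lambda)=\int e^{\mathrm is\lambda}\phi(s)\,ds$; by scaling, $\int|\phi|\le C/\delta$. Hence
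\[
\|h(\L)-h(\L')\|_1=\Bigl\|\int_\R\frac{e^{\mathrm is\L}-e^{\mathrm is\L'}}{\mathrm is}\,\phi(s)\,ds\Bigr\|_1\le C\ell/\delta.
\]
It follows that
\[
\sum_{i\in I}\1_{(-\infty,E]}(\L)_{ii}\le\sum_{i\in I}h(\L)_{ii}\le\Tr h(\L^I)+C\ell/\delta\le\mathsf n(E+\delta;\L^I)+C\ell/\delta.
\]
Using $h(\cdot+\delta)$ in place of $h$ gives the lower bound $\mathsf n(E-\delta;\L^I)-C\ell/\delta$. With \eqref{block}, this shows that \eqref{DI} is $O(\ell/\delta)$. \qed

\section{Proof of Lemma \ref{lem:finite}}\label{app:finite}

We use the usual iteration for finite speed of propagation; see \cite{Agg1} for a similar comparison. Let $q$ and $q'$ be the positions in the lattices on $\llb-R,R\rrb$ and $\llb-R-1,R+1\rrb$. By \eqref{init}, both Lax matrices have norm at most $A=\log R$ at time $0$. By Lemma \ref{lem:moser}, their entries are then bounded by $A$ at all times. Set $d_n(t)=\max_{|i|\le n}|q_i(t)-q_i'(t)|$. The exponentials in \eqref{toda} are at most $A^2$, so
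\[
d_R(t)\le2At,\qquad d_n(t)\le4A^2\int_0^t(t-s)\,d_{n+1}(s)\,ds\quad\text{for }0\le n<R.
\]
By induction, $d_{R-r}(t)\le(2At)^{2r+1}/(2r+1)!$. Take $r=\lfloor R/2\rfloor$. Since $At=o(R)$, we get $d_{R-r}(t)\le e^{-R}$. For $|i|\le R/3$, the two values of $a_i$ then differ by at most $Ae^{-R}$, and by \eqref{toda} those of $b_i$ differ by at most $4A^2te^{-R}$. Each of these is at most $e^{-R/2}$. Summing over $R$ shows that the finite lattices converge, uniformly for $t\in[0,T\tau]$, and gives the stated bound. \qed

\begin{thebibliography}{99}

\bibitem{Agg1} A.~Aggarwal. Asymptotic scattering relation for the Toda lattice. arXiv:2503.08018.

\bibitem{Agg2} A.~Aggarwal. Effective velocities in the Toda lattice. arXiv:2503.11407.

\bibitem{AN} A.~Aggarwal and M.~Nicoletti. Hydrodynamic limit of the Toda lattice. arXiv:2611.23805.

\bibitem{AGZ} G.~W.~Anderson, A.~Guionnet, and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

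\bibitem{BCDF} B.~Bertini, M.~Collura, J.~De Nardis, and M.~Fagotti. Transport in out-of-equilibrium XXZ chains: exact profiles of charges and currents. \emph{Phys. Rev. Lett.}, 117:207201, 2016.

\bibitem{BDS} C.~Boldrighini, R.~L.~Dobrushin, and Yu.~M.~Sukhov. One-dimensional hard rod caricature of hydrodynamics. \emph{J. Stat. Phys.}, 31, 1983.

\bibitem{BCM} V.~B.~Bulchandani, X.~Cao, and J.~E.~Moore. Kinetic theory of quantum and classical Toda lattices. arXiv:1902.10121.

\bibitem{CDY} O.~A.~Castro-Alvaredo, B.~Doyon, and T.~Yoshimura. Emergent hydrodynamics in integrable quantum systems out of equilibrium. \emph{Phys. Rev. X}, 6:041065, 2016.

\bibitem{CGK} J.-M.~Combes, F.~Germinet, and A.~Klein. Generalized eigenvalue-counting estimates for the Anderson model. arXiv:0804.3202.

\bibitem{CS} D.~A.~Croydon and M.~Sasada. Generalized hydrodynamic limit for the box-ball system. \emph{Comm. Math. Phys.}, 383, 2021.

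\bibitem{DM} P.~Deift and K.~T-R~McLaughlin. A continuum limit of the Toda lattice. \emph{Mem. Amer. Math. Soc.}, 131(624), 1998.

\bibitem{Doy19} B.~Doyon. Generalised hydrodynamics of the classical Toda system. arXiv:1902.07624.

\bibitem{Doy26} B.~Doyon. Where solitons are in a KdV soliton gas. arXiv:2605.18093.

\bibitem{Fla} H.~Flaschka. The Toda lattice. II. Existence of integrals. \emph{Phys. Rev. B}, 9, 1974.

\bibitem{HD} F.~H\"ubner and B.~Doyon. Existence and uniqueness of solutions to the generalized hydrodynamics equation. arXiv:2411.04922.

\bibitem{LL} P.~D.~Lax and C.~D.~Levermore. The small dispersion limit of the Korteweg--de Vries equation. I. \emph{Comm. Pure Appl. Math.}, 36, 1983.

\bibitem{Lyo} R.~Lyons. Determinantal probability measures. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 98, 2003.

\bibitem{McD} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}. Cambridge University Press, 1989.

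\bibitem{Mos} J.~Moser. Finitely many mass points on the line under the influence of an exponential potential -- an integrable system. In \emph{Dynamical Systems, Theory and Applications}, Lecture Notes in Physics 38. Springer, 1975.

\bibitem{Spo} H.~Spohn. Generalized Gibbs ensembles of the classical Toda chain. \emph{J. Stat. Phys.}, 180, 2020.

\bibitem{Tho} D.~J.~Thouless. A relation between the density of states and range of localization for one dimensional random systems. \emph{J. Phys. C}, 5, 1972.

\bibitem{Ver} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}

\end{document}
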